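\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\LJ}{\mathbf{LJ}}
\newcommand{\To}{\Rightarrow}
\newcommand{\ov}{\overline}

\begin{document}

\title{Feasible Admissibility in Intuitionistic Modal Logics:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short, self-contained proof of the theorem of Akbar
Tabatabai and Jalali that every $T$-free or $T$-full constructive sequent
calculus has the feasible Visser-Harrop property. The algorithm closes the
antecedent of the given proof under cuts with polynomially many sequents read
off from that proof. Its correctness follows by comparing an Aczel slash with
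truth in a one-node Kripke model. No translation is needed, and one argument
covers the modal language and its fragments. In the $T$-free case, it also
covers every rule with a boxed conclusion, such as L\"ob's rule.
\end{abstract}

\section{Introduction}

Universal proof theory asks what the shape of a proof system reveals about its
logic. An answer concerning admissible rules was given by Akbar Tabatabai and
Jalali \cite{AJ}. They defined a wide syntactic class of sequent calculi for
intuitionistic modal logics, the \emph{constructive} calculi, and proved that
those satisfying a mild condition, $T$-freeness or $T$-fullness, have the
\emph{feasible Visser-Harrop property}. This is a polynomial time strengthening
of the disjunction property and of the admissibility of Visser's rules. The
theorem applies to $\mathsf{CK}$, $\mathsf{IK}$ and many of their extensions,
and it shows that many other logics have no constructive calculus.

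Let us recall the background. Visser's rules form a basis for the admissible
rules of $\mathsf{IPC}$ \cite{Iemhoff}, and bases for some intuitionistic modal
logics were found by van der Giessen \cite{Giessen}. The feasible disjunction
property of $\mathsf{IPC}$ was proved by Buss and Mints \cite{BM} and by Buss
and Pudl\'ak \cite{BP}, using forms of cut elimination. There are two methods
that avoid cut elimination. The first restricts the slash of Kleene
\cite{Kleene} and Aczel \cite{Aczel} to formulas that are quickly derivable from
the given proof. Ferrari, Fiorentini and Fiorino \cite{FFF} used it for the
disjunction property of several individual logics, including $\mathsf{IK}$.
Mints and Kojevnikov \cite{MK} used it for Visser's rules in $\mathsf{IPC}$,
and Je\v{r}\'abek \cite{J06,J23} simplified and extended the method. The second
method, originating with Hrube\v{s} \cite{Hrubes}, translates the proof into a
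language with new atoms and reduces the problem to Horn formulas. This is the
method of \cite{AJ}, recently refined for linear logics in \cite{A26}. We know
of no other proof of the theorem of \cite{AJ} in its full generality.

\subsubsection*{Our contribution}

We prove the whole theorem by the first method. The obstacle is that a slash is
normally checked against each axiom of a particular system, whereas here the
rules are unknown. We only know their shape and that the calculus is valid in a
one-node frame. The key observation is that this is enough. For each inference,
the slash of the substituted formulas defines a model on that frame. The rule
is sound in this model, and the shape of a constructive rule is just what is
needed to carry the hypotheses from the slash to the model and the conclusion
back.

The proof in \cite{AJ} replaces rules by axioms, translates into an extended
language, and constructs auxiliary modal Horn formulas, with their proofs, by
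recursions on formulas and on proofs. It then removes the modalities, runs unit
propagation and substitutes back. Each recursion has its own time analysis, and
each fragment has its own conservativity lemma. Our algorithm is a single loop.
Its correctness takes one induction on proofs, with three cases, and four short
inductions on formulas, none of which involves a complexity estimate.

We use no result of the cited papers, but we do use their ideas. The slash
relative to the closure of a proof comes from \cite{FFF,MK,J06}, and our
presentation is closest to \cite[Section 3]{J23}. The classes of formulas and
rules and the use of one-node frames come from \cite{AJ}.
Lemma~\ref{Head} is a variant of a part of \cite[Theorem 3.11]{AJ}, and
Lemma~\ref{Comparison} is a two-valued counterpart of the commutation theorem
\cite[Theorem 4.8]{AJ}. What is new is the direct argument combining them.

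Sections~\ref{Prelim} and~\ref{Rules} give the definitions and one lemma on
constructive rules. Section~\ref{Main} proves the main theorem, and
Section~\ref{Fragments} discusses the fragments.

\section{Preliminaries}\label{Prelim}

Let $\mathcal{L}=\{\wedge,\vee,\to,\top,\bot,\Box,\Diamond\}$. Its fragments
$\mathcal{L}_\Box$, $\mathcal{L}_\Diamond$ and $\mathcal{L}_p$ omit $\Diamond$,
$\Box$ and both modalities, respectively. We work over any one of these four
languages, and anything that mentions an absent modality is to be ignored.
Capital Greek letters and barred letters denote finite multisets of formulas.
We set $\bigwedge\varnothing=\top$ and $\bigvee\varnothing=\bot$.
\emph{Feasible} means computable in polynomial time.

\subsection{Sequent Calculi}

A \emph{sequent} has the form $\Sigma\To\Lambda$, where $\Lambda$ has at most
one formula. A \emph{calculus} $G$ is a finite set of schematic rules, axioms
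being rules without premises. An instance of a rule is obtained by applying a
substitution $\sigma$ to its atoms and replacing its context variables
$\Gamma,\Delta$ by multisets. As in the definition in \cite{AJ}, a \emph{proof}
is a sequence of sequents, its \emph{lines}, each of which is an assumption or
follows from earlier lines by an instance of a rule. A line may be used more
than once. Unless assumptions are mentioned, there are none.

By $\LJ$ we mean the usual intuitionistic calculus, with the axioms
$\Gamma,p\To p$ and $\Gamma,\bot\To\Delta$ and $\Gamma\To\top$, left and right
weakening, contraction, the rules for $\wedge,\vee,\to$, and cut. We also need
the modal rules
\[
\frac{\Gamma\To p}{\Box\Gamma\To\Box p}\,(K_\Box)\qquad
\frac{\Gamma,p\To q}{\Box\Gamma,\Diamond p\To\Diamond q}\,(K_\Diamond)\qquad
\frac{\Gamma,p\To q}{\Gamma,\Diamond p\To\Diamond q}\,(\Diamond L).
\]

\begin{dfn}
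A rule is \emph{feasibly provable} in $G$ if, from any of its instances, one can
feasibly construct a $G$-proof of the conclusion with the premises as
assumptions. We call $G$ \emph{strong} if it feasibly proves the rules of
$\mathbf{CK}=\LJ+\{K_\Box,K_\Diamond\}$ over $\mathcal{L}$, of $\LJ+\{K_\Box\}$
over $\mathcal{L}_\Box$, of $\LJ+\{\Diamond L\}$ over $\mathcal{L}_\Diamond$, or
of $\LJ$ over $\mathcal{L}_p$.
\end{dfn}

We use two immediate facts. In constructing a proof in a strong calculus, we may
use the rules of $\LJ$, at a polynomial cost for each step. Also, the
substitution instances of a fixed $G$-provable sequent have feasibly
constructible $G$-proofs, obtained by substituting in one fixed proof.

\subsection{$T$-freeness and $T$-fullness}

There are two one-node Kripke frames in which $\bot$ is false, the
\emph{irreflexive} and the \emph{reflexive} one. A model on either is a Boolean
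valuation $v$ of the atoms. The propositional connectives are evaluated
classically, and
\begin{align*}
v\models\Box A &\iff \text{the frame is irreflexive or } v\models A,\\
v\models\Diamond A &\iff \text{the frame is reflexive and } v\models A.
\end{align*}
We write $v\models\Sigma$ if all members of $\Sigma$ are true. A calculus is
\emph{valid} in the frame if $\bigwedge\Sigma\to\bigvee\Lambda$ is true under
every $v$, for each of its provable sequents $\Sigma\To\Lambda$.

\begin{dfn}
A strong calculus is \emph{$T$-free} if it is valid in the irreflexive frame. It
is \emph{$T$-full} if it is valid in the reflexive frame and proves
$\To\Box p\to p$ and $\To p\to\Diamond p$.
\end{dfn}

\section{Constructive Formulas and Rules}\label{Rules}

The following three definitions are from \cite{AJ}, except for the terms
\emph{side premise} and \emph{head}.

\begin{dfn}
Four classes of formulas are generated as follows, where $p$ is an atom and $A$
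is an arbitrary formula:
\[
\begin{array}{ll}
\text{\emph{basic}} &
B::=p\mid\top\mid\bot\mid B\wedge B\mid B\vee B\mid\Diamond B,\\
\text{\emph{almost positive}} &
P::=B\mid P\wedge P\mid P\vee P\mid\Box P\mid\Diamond P\mid B\to P,\\
\text{\emph{constructive}} &
C::=B\mid C\wedge C\mid\Box C\mid P\to C,\\
\text{\emph{Harrop}} &
N::=p\mid\top\mid\bot\mid N\wedge N\mid\Box N\mid A\to N.
\end{array}
\]
\end{dfn}

\begin{dfn}\label{DefRule}
A rule $R$ is \emph{constructive} if it has one of the following forms, called
\emph{left} and \emph{right}, respectively:
\[
\frac{\{\Gamma,\ov{B_i}\To\ov{P_i}\}_{i\in I}\qquad
      \{\Gamma,\ov{C_j}\To\Delta\}_{j\in J}}
     {\Gamma,\ov{P}\To\Delta}
\qquad\qquad
\frac{\{\Gamma,\ov{B_i}\To\ov{P_i}\}_{i\in I}}{\Gamma,\ov{P}\To\ov{C}}.
\]
Here $I$ and $J$ are finite and may be empty. The formulas in $\ov{B_i}$ are
basic, those in $\ov{P}$ and $\ov{P_i}$ are almost positive, and those in
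$\ov{C}$ and $\ov{C_j}$ are constructive. If $|J|>1$, the formulas in every
$\ov{C_j}$ must be basic.\footnote{An axiom $\To C$ without a context is read as
$\Gamma\To C$. In a strong calculus, each version feasibly yields the other.}
The premises indexed by $I$ are the \emph{side premises}. The \emph{head} of $R$
is
\[
H_R=\bigvee_{j\in J}\bigwedge\ov{C_j}\ \text{ for a left rule},\qquad
H_R=\bigvee\ov{C}\ \text{ for a right rule}.
\]
\end{dfn}

The head is always a constructive formula. With no disjuncts it is $\bot$, with
one it is a conjunction of constructive formulas, and with more it is basic.

\begin{dfn}
A calculus is \emph{constructive} if each of its rules is constructive or is one
of $(K_\Box)$ and $(K_\Diamond)$.
\end{dfn}

\begin{exam}
The rules of $\LJ$ and $(\Diamond L)$ are constructive, so they will need no
separate treatment. For instance, cut is the left rule with premises
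$\Gamma\To p$ and $\Gamma,p\To\Delta$, and its head is $p$. The left disjunction
rule has no side premise and has the head $p\vee q$. The right implication rule
has the side premise $\Gamma,p\To q$ and the head $p\to q$.
\end{exam}

The next lemma says that a rule yields its head, both in the calculus and in the
frame.

\begin{lem}\label{Head}
Let $G$ be a strong calculus and $R$ a constructive rule of $G$.
\begin{itemize}
\item[$(i)$] Given a substitution $\sigma$ and a multiset $\Theta$, one can
feasibly construct a $G$-proof of $\Theta,\sigma\ov{P}\To\sigma H_R$ from the
assumptions $\{\Theta,\sigma\ov{B_i}\To\sigma\ov{P_i}\}_{i\in I}$.
\item[$(ii)$] Let $G$ be valid in a one-node frame and $v$ be a model on it. If
$v\models\ov{P}$ and $v\models\bigwedge\ov{B_i}\to\bigvee\ov{P_i}$ for all
$i\in I$, then $v\models H_R$.
\end{itemize}
\end{lem}

\begin{proof}
For $(i)$, if $R$ is a right rule, apply it, and weaken on the right if $\ov{C}$
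is empty. If $R$ is a left rule, apply it with $\Delta=\{\sigma H_R\}$. The
missing premises $\Theta,\sigma\ov{C_j}\To\sigma H_R$ follow by substitution and
weakening from the fixed $\LJ$-provable sequents $\ov{C_j}\To H_R$.

For $(ii)$, use $(i)$ with the identity substitution and
$\Theta=\{\bigwedge\ov{B_i}\to\bigvee\ov{P_i}\}_{i\in I}$. The assumptions are
then provable in $\LJ$. Hence $G$ proves $\Theta,\ov{P}\To H_R$, and this
sequent is true under $v$.
\end{proof}

\section{Feasible Visser-Harrop Property}\label{Main}

The proof has two ingredients. In Subsection~\ref{SubClosure}, we compute from a
given proof a set $X$ of consequences of its antecedent, together with their
proofs. In Subsection~\ref{SubSlash}, we study a slash relative to $X$. The
slash is never computed. It serves only to show, in Subsection~\ref{SubMain},
that $X$ contains one of the formulas we want.

In the first two subsections, fix a $T$-free or $T$-full constructive calculus
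$G$ and a $G$-proof $\pi$ whose last line has the antecedent $\Omega$. \emph{The
frame} is the irreflexive one in the $T$-free case and the reflexive one in the
$T$-full case.

\subsection{The Closure of a Proof}\label{SubClosure}

For each line of $\pi$, choose a rule instance that justifies it. This is
feasible. As $G$ is finite, its rules have boundedly many premises and displayed
formulas, so we can try all choices of earlier lines and of formula occurrences
to match them. The \emph{head of a line} is $\sigma H_R$ if the line is obtained
by a constructive rule $R$ with the substitution $\sigma$. It is the formula in
the succedent if the line is obtained by $(K_\Box)$ or $(K_\Diamond)$. Let $F$
consist of $\top$, $\bot$ and all subformulas of the heads and of the formulas
in $\pi$.

\begin{dfn}\label{DefClosure}
The \emph{clauses} of $\pi$ are those of the following sequents whose formulas
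all belong to $F$:
\begin{itemize}
\item \emph{line clauses:} $\Sigma\To H$, for each line $\Sigma\To\Lambda$ of
$\pi$ with the head $H$;
\item \emph{introduction clauses:}
\[
\To\top,\qquad E,E'\To E\wedge E',\qquad E\To E\vee E',\qquad E'\To E\vee E',
\]
and $E\To\Diamond E$ if the frame is reflexive;
\item \emph{elimination clauses:}
\[
\bot\To E,\qquad E\wedge E'\To E,\qquad E\wedge E'\To E',\qquad
E,E\to E'\To E',
\]
and $\Box E\To E$ if the frame is reflexive.
\end{itemize}
The \emph{closure} $X\subseteq F$ is the least set that contains the members of
$\Omega$ and contains the succedent of a clause whenever it contains all members
of its antecedent.
\end{dfn}

\begin{lem}\label{Closure}
From $\pi$, one can feasibly compute $X$ and a $G$-proof of $\Omega\To A$ for
each $A\in X$.
\end{lem}

\begin{proof}
Each head has size $O(|\pi|)$, so $F$ and the set of clauses have polynomial
size and can be feasibly listed. Every clause has a feasibly constructible
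$G$-proof. A line clause is a line of $\pi$ or follows from lines of $\pi$ by
Lemma~\ref{Head}$(i)$. The other clauses are substitution instances of at most
ten fixed $G$-provable sequents, the two modal ones being provable by
$T$-fullness.

Write down these proofs and the identity axioms $\Omega\To A$ for $A\in\Omega$,
and mark the members of $\Omega$. While there is a clause $E_1,\dots,E_k\To A$
with all $E_j$ marked and $A$ unmarked, derive $\Omega\To A$ from this clause
and the earlier lines $\Omega\To E_j$ by weakenings and $k$ cuts, and mark $A$.
There are at most $|F|$ rounds. Earlier lines are cited and not copied, so one
polynomial in $|\pi|$ bounds the time of every round. At the end, the marked
formulas are exactly the members of $X$. To obtain a proof of $\Omega\To A$,
stop the sequence at that line.
\end{proof}

\subsection{The Slash and its Soundness}\label{SubSlash}

The slash evaluates a formula as the frame does, but at every step it also
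requires membership in $X$.

\begin{dfn}\label{DefSlash}
By recursion on $A$, we say that $A$ is \emph{slashed}, and write $X\mid A$, if
$A\in X$ and $A$ meets its \emph{condition} in the following table:
\begin{center}
\begin{tabular}{ll}
$A$ & condition\\ \hline
an atom or $\top$ & always met\\
$\bot$ & never met\\
$E\wedge E'$ & $X\mid E$ and $X\mid E'$\\
$E\vee E'$ & $X\mid E$ or $X\mid E'$\\
$E\to E'$ & if $X\mid E$, then $X\mid E'$\\
$\Box E$ & the frame is irreflexive or $X\mid E$\\
$\Diamond E$ & the frame is reflexive and $X\mid E$
\end{tabular}
\end{center}
We write $X\mid\Sigma$ if all members of $\Sigma$ are slashed.
\end{dfn}

\begin{lem}[Comparison]\label{Comparison}
Let $\sigma$ be a substitution and let $v$ be the model on the frame in which an
atom $p$ is true iff $X\mid\sigma p$. For any formula $A$ with $\sigma A\in F$:
\begin{itemize}
\item[$(i)$] if $A$ is basic, then $X\mid\sigma A$ iff $v\models A$;
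\item[$(ii)$] if $A$ is almost positive and $X\mid\sigma A$, then $v\models A$;
\item[$(iii)$] if $A$ is constructive, $\sigma A\in X$ and $v\models A$, then
$X\mid\sigma A$.
\end{itemize}
\end{lem}

\begin{proof}
Each part is an induction on $A$. Recall that $F$ is closed under subformulas
and that slashed formulas belong to $X$.

For $(i)$, the atomic case is the definition of $v$, and $\bot$ is neither true
nor slashed. In the cases of $\top,\wedge,\vee,\Diamond$, the induction
hypothesis shows that $v\models A$ iff $\sigma A$ meets its condition. If it
does, an introduction clause puts it in $X$, so it is slashed. Note that a
diamond can meet its condition only in the reflexive frame, where its
introduction clause is present.

For $(ii)$, basic formulas are covered by $(i)$. The conditions for
$\wedge,\vee,\Box,\Diamond$ are their truth conditions with ``slashed'' in place
of ``true''. They are monotone in the immediate subformulas, so these cases
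follow from the induction hypothesis. Finally, let $A=B\to P$ and assume
$v\models B$. Then $X\mid\sigma B$ by $(i)$. Hence $X\mid\sigma P$, and
$v\models P$ by the induction hypothesis.

For $(iii)$, basic formulas are covered by $(i)$. In the other cases, we check
the condition of $\sigma A$. If $A=C\wedge C'$, then $C$ and $C'$ are true, and
$\sigma C,\sigma C'\in X$ by elimination clauses. So both are slashed by the
induction hypothesis. If $A=\Box C$, there is nothing to check in the
irreflexive frame. In the reflexive frame, $C$ is true and $\sigma C\in X$ by an
elimination clause, so $X\mid\sigma C$. Finally, let $A=P\to C$ and assume
$X\mid\sigma P$. By $(ii)$, $v\models P$, and hence $v\models C$. As $\sigma P$
and $\sigma A$ are in $X$, an elimination clause gives $\sigma C\in X$.
Therefore $X\mid\sigma C$.
\end{proof}

\begin{lem}[Soundness]\label{Soundness}
If $\Sigma\To\Lambda$ is a line of $\pi$ and $X\mid\Sigma$, then $\Lambda$
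contains a slashed formula.
\end{lem}

\begin{proof}
We use induction on the position of the line. As all members of $\Sigma$ are in
$X$, the line clause puts the head of the line in $X$. There are three cases.

Suppose the line is obtained by a constructive rule $R$, written as in
Definition~\ref{DefRule}, with the substitution $\sigma$. Then
$\Sigma=(\Theta,\sigma\ov{P})$ for some $\Theta$. Let $v$ be the model of
Lemma~\ref{Comparison}. By part $(ii)$ of that lemma, $v\models\ov{P}$. If
$v\models\ov{B_i}$, then $X\mid\sigma\ov{B_i}$ by part $(i)$. The induction
hypothesis for the side premise $\Theta,\sigma\ov{B_i}\To\sigma\ov{P_i}$ then
gives a slashed formula in $\sigma\ov{P_i}$, and so $v\models\bigvee\ov{P_i}$ by
part $(ii)$. Thus Lemma~\ref{Head}$(ii)$ applies, and $v\models H_R$. Since
$H_R$ is constructive and $\sigma H_R\in X$, part $(iii)$ gives
\[
X\mid\sigma H_R.
\]
In particular, $H_R$ is not the empty disjunction. For a right rule, this means
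that $\Lambda=\{\sigma H_R\}$, and we are done. For a left rule, the conditions
for $\vee$ and $\wedge$ give some $j\in J$ with $X\mid\sigma\ov{C_j}$. Now apply
the induction hypothesis to the premise $\Theta,\sigma\ov{C_j}\To\Lambda$.

Suppose the line is $\Box\Theta\To\Box E$, obtained by $(K_\Box)$. We know that
$\Box E\in X$, which suffices in the irreflexive frame. In the reflexive frame,
$X\mid\Theta$. The induction hypothesis gives $X\mid E$, and so $X\mid\Box E$.

Suppose the line is $\Box\Theta,\Diamond E\To\Diamond E'$, obtained by
$(K_\Diamond)$. As $X\mid\Diamond E$, the frame is reflexive. Hence
$X\mid\Theta$ and $X\mid E$, and the induction hypothesis gives $X\mid E'$.
Since $\Diamond E'\in X$, we get $X\mid\Diamond E'$.
\end{proof}

\begin{lem}\label{Harrop}
If $\bot\notin X$, then every Harrop formula in $X$ is slashed.
\end{lem}

\begin{proof}
We use induction on the formula. Atoms and $\top$ are immediate, and $\bot$ is
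excluded. If $N\wedge N'\in X$, then $N$ and $N'$ are in $X$ and hence slashed.
If $\Box N\in X$, then either the frame is irreflexive, or $N$ is in $X$ and
hence slashed. If $A\to N\in X$ and $X\mid A$, then $A\in X$, so $N$ is in $X$
and hence slashed. In each case, the condition is met.
\end{proof}

\subsection{The Main Theorem}\label{SubMain}

\begin{dfn}
A calculus $G$ has the \emph{feasible Visser-Harrop property} if a polynomial
time algorithm transforms any $G$-proof of $\Omega\To C\vee D$, where
\[
\Omega=(\Gamma,\ A_1\to B_1,\ \dots,\ A_n\to B_n),
\]
$n\geq0$, $\Gamma$ consists of Harrop formulas and $A_i,B_i,C,D$ are arbitrary,
into a $G$-proof of $\Omega\To E$ for some
$E\in\{C,D,A_1,\dots,A_n\}$.\footnote{If the division of $\Omega$ is not given
with the proof, put all its Harrop formulas in $\Gamma$. The output is then
correct for every division.}
\end{dfn}

The following is the main result of \cite{AJ} (Corollary 4.23 there).

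\begin{thm}\label{MainThm}
Every $T$-free or $T$-full constructive sequent calculus has the feasible
Visser-Harrop property.
\end{thm}

\begin{proof}
Let $X$ be the closure of the given proof of $\Omega\To C\vee D$. By
Lemma~\ref{Closure}, it is enough to show that $X$ contains one of
$C,D,A_1,\dots,A_n$. Suppose it contains none of them. Then $\bot\notin X$,
because $\bot\To C$ is a clause. So $X\mid\Gamma$ by Lemma~\ref{Harrop}. Each
$A_i\to B_i$ is in $X$, and it meets its condition because $A_i$ is not slashed.
Thus $X\mid\Omega$, and Lemma~\ref{Soundness} gives $X\mid C\vee D$. Hence $C$
or $D$ is slashed and belongs to $X$, a contradiction.
\end{proof}

The applications in \cite[Section 4.5]{AJ}, positive and negative, depend on the
method of proof only through this theorem. We record the one that concerns
Visser's rules.

\begin{cor}
Let $G$ be as in Theorem~\ref{MainThm} and write
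$\alpha=\bigwedge_{i=1}^n(A_i\to B_i)$. A $G$-proof of
$\To(\alpha\to A_{n+1}\vee A_{n+2})\vee E$ can be feasibly transformed into a
$G$-proof of $\To\bigvee_{j=1}^{n+2}(\alpha\to A_j)\vee E$.
\end{cor}

\begin{proof}
Apply the theorem with $\Omega$ empty. If it returns a proof of $\To E$,
introduce the disjunction. Otherwise, the rules of $\LJ$ give a proof of
$\{A_i\to B_i\}_{i=1}^n\To A_{n+1}\vee A_{n+2}$. A second application gives a
proof of $\{A_i\to B_i\}_{i=1}^n\To A_j$ for some $j\leq n+2$, and the
conclusion follows in $\LJ$.
\end{proof}

In the $T$-free case, the same proof gives more.

\begin{cor}\label{Boxed}
Let $G$ be a $T$-free calculus in which each rule is constructive, or is
$(K_\Diamond)$, or has a boxed formula as the succedent of its conclusion. Then
$G$ has the feasible Visser-Harrop property, even if all boxed formulas are
counted as Harrop.
\end{cor}

\begin{proof}
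For a line with a boxed succedent, take that formula as the head, whichever rule
produced the line. Lemma~\ref{Closure} is unaffected. In the irreflexive frame,
every boxed formula in $X$ is slashed. This settles the new cases of
Lemmas~\ref{Soundness} and~\ref{Harrop}, and the rest is unchanged.
\end{proof}

\begin{exam}
L\"ob's rule, which infers $\Gamma\To\Box p$ from $\Gamma\To\Box(\Box p\to p)$,
is not constructive \cite[Example 3.9]{AJ}. Its conclusion is valid in the
irreflexive frame, and the rules of $\mathbf{CK}$ preserve validity there. So
$\mathbf{CK}$ with L\"ob's rule is $T$-free, and it has the feasible
Visser-Harrop property by Corollary~\ref{Boxed}.
\end{exam}

\section{Fragments}\label{Fragments}

Our proof never introduces a modality that is absent from the language.
Therefore Theorem~\ref{MainThm} holds over $\mathcal{L}_\Box$ and
$\mathcal{L}_\Diamond$ as it stands, which gives
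\cite[Theorems 5.3 and 5.8]{AJ}. Over $\mathcal{L}_p$, the assumption of
validity can be dropped, as in \cite[Theorem 5.13]{AJ}.

\begin{cor}
Every strong constructive calculus $G$ over $\mathcal{L}_p$ has the feasible
Visser-Harrop property.
\end{cor}

\begin{proof}
If all $G$-provable sequents are classically valid, then $G$ is $T$-free and
Theorem~\ref{MainThm} applies. Otherwise, substituting $\top$ and $\bot$ for the
atoms, we find a false $G$-provable sequent without atoms. By induction on an
atom-free formula $A$, $\LJ$ proves $\To A$ if $A$ is true and $A\To\bot$ if $A$
is false. So $G$ proves $\To\bot$. From one fixed proof of this sequent,
weakenings and a cut feasibly give a proof of any $\Omega\To C$.
\end{proof}

\section{Conclusion and Future Work}

We proved the feasible Visser-Harrop property by closing the antecedent under
the clauses of the given proof. The syntactic restrictions on constructive rules
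enter only through the three parts of Lemma~\ref{Comparison}, and validity in
the frame enters only through Lemma~\ref{Head}$(ii)$. Calculi that are neither
$T$-free nor $T$-full, such as $\mathbf{CK}$ with the axiom
$\Box p\to\Diamond p$, lie outside the theorem. It would be interesting to see
which of them can be treated by comparing a slash with a larger frame.

\end{document}
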